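\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\OT}{\Omega_{\mathrm{T}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ParEnd}{ParEnd}

\begin{document}
\title[Fuchsian systems and the WZNW potential]{Fuchsian systems, residues, and the WZNW potential for parabolic bundles on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

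\begin{abstract}
Meneses and Takhtajan computed the first and second variations of the regularized Wess--Zumino--Novikov--Witten action on the regular locus of a moduli space of stable parabolic bundles over $\CC\PP^1$. They deduced that the action is a potential for the difference between the Narasimhan--Atiyah--Bott form and a combination of tautological forms. A short proof of these results is given, in every rank and degree and for all weights. The regular locus is identified with the set where one Hecke modification of the bundle is trivial, so that only the flags vary. The first variation then follows from an integration by parts with no boundary terms, and the second from a residue formula. The sign of the tautological term is corrected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical action of a two-dimensional conformal field theory often carries geometric information about a moduli space. The basic example is the theorem of Zograf and Takhtajan \cite{ZT87}: for punctured spheres, the critical value of the Liouville action generates the accessory parameters and gives a potential for the Weil--Petersson metric. Meneses and Takhtajan \cite{MT} found its counterpart for parabolic bundles on $\CC\PP^1$. The hyperbolic metric is replaced there by the flat Hermitian metric $h$ of Mehta and Seshadri, and the Liouville action by the non-compact Wess--Zumino--Novikov--Witten (WZNW) action \cite{Gaw92}.

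Their result concerns a Zariski open subset $\cN_0$ of the moduli space $\cN$, called the regular locus. The regularized action of $h$ defines a function $\cS$ on $\cN_0$, and the connection $d+h^{-1}\partial h$ defines a $(1,0)$-form $\vartheta$. Let $\Omega$ be the Narasimhan--Atiyah--Bott form and $\OT$ the combination \eqref{OT} of tautological forms. Then
\[
\partial\cS=-\vartheta,\qquad
\partial_{\bar u}\bigl(\vartheta(\partial_t)\bigr)=2\ii\,(\Omega-\OT)(\partial_t,\partial_{\bar u})
\]
for any two members $t,u$ of a holomorphic coordinate system. These are Theorems 1 and 2 of \cite{MT}, and we prove them below under the same numbers. One correction is needed: $\OT$ must be formed from the \emph{duals} of the tautological lines named in \cite{MT}. Remark \ref{signs} shows by an example that this is forced, and also compares the conventions for $\bar\partial\vartheta$.

The proof in \cite{MT}, the only earlier one we know, works with automorphic forms on the upper half-plane. It normalizes a uniformization map by the Bruhat decomposition, separately according to whether the rank divides the degree. The first variation requires the asymptotics of the Cholesky factors of $h$ and estimates of three groups of contour integrals. The second relies on the variational formulas of \cite{TZ08} and on the expression found there for the tautological curvatures through the Green operator of the automorphic Laplacian.

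These tools can be replaced by three observations.
\begin{enumerate}
\item After a Hecke modification at $\infty$, a point of $\cN_0$ is a configuration of flags in the trivial bundle. No normalization and no case distinction are needed, and the flags can be made to depend holomorphically on moduli.
\item Near a marked point, $h$ is asymptotic to a rotation-invariant metric. If $h$ is cut off to that model, the variation of the action has no boundary terms.
\item One residue formula identifies the harmonic representative of a tangent vector, evaluates $\vartheta$, and evaluates $\Omega$. The second variation is then a single differentiation, in which the tautological forms appear through their definition.
\end{enumerate}
Every estimate in the paper comes from the elementary formula \eqref{triangular}. We quote only the foundational facts (A)--(C) stated in Sections \ref{pb} and \ref{tangent}. No result of \cite{MT} is used.

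Several ingredients have precedents. Trivializing a bundle by changing its extension at one point is classical in the Riemann--Hilbert problem \cite{AB94}; in the present setting its matrix form is the Riemann--Hilbert gauge of Meneses \cite{Men18}. For bundles without parabolic structure, the description of the harmonic Kodaira--Spencer form as a mixed curvature component is in Schumacher and Toma \cite{ST92}, and a parabolic version is \cite[Lemma 5]{MT}. The evaluation of the Serre pairing by residues is standard; see \cite[\S5.2]{Yae26} for a recent use. Lemma \ref{variation} is the usual variational formula for the WZNW, or Donaldson, functional \cite{Don92}. Leading coefficients at the punctures serve as tautological metrics in the work of Park, Takhtajan and Teo \cite{PTT17} on the Liouville action.

Section \ref{bundles} passes from parabolic bundles to Fuchsian systems. Section \ref{moduli} treats families and proves the residue formula. The action is defined in Section \ref{action}, and the two theorems are proved in Section \ref{main}.

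\section{Parabolic bundles and Fuchsian systems}\label{bundles}

\subsection{Parabolic bundles and flat metrics}\label{pb}
Fix $n\ge3$ distinct points $z_1,\dots,z_{n-1}\in\CC$ and $z_n=\infty$, with local coordinates $\zeta_i=z-z_i$ and $\zeta_n=1/z$. Let $X_0$ be their complement in $\CC\PP^1$. A parabolic bundle $E_*$ consists of a holomorphic bundle $E$ of rank $r$ and degree $d$, complete flags $E_{z_i}=F_{i1}\supset\dots\supset F_{ir}\supset0$, and weights $0\le\alpha_{i1}<\dots<\alpha_{ir}<1$. We fix the weights, assume that $d+\sum\alpha_{ij}=0$, and write
\[
d=mr+p,\qquad 0\le p<r.
\]
The bundle is stable if every proper nonzero subbundle, with the induced weights, has negative parabolic degree. Stability is an open condition, and stable bundles have only scalar automorphisms. Their moduli space $\cN$ is a complex manifold. We use the Mehta--Seshadri theorem in the following form \cite{MS80,Biq91}; see also \cite[\S\S2.1, 3.1]{TZ08}.

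\begin{itemize}
\item[(A)] A stable $E_*$ has a flat Hermitian metric over $X_0$, unique up to a constant factor, with the following property. Near each $z_i$ there is a holomorphic frame $e_1,\dots,e_r$ in which the metric is $\diag(|\zeta_i|^{2\alpha_{ij}})$, and $F_{ij}$ is spanned by $e_j(z_i),\dots,e_r(z_i)$. Holonomy is a diffeomorphism from $\cN$ onto the manifold of classes of irreducible unitary representations of $\pi_1(X_0)$ with the corresponding local conjugacy classes.
\end{itemize}
Here $\zeta_i^{-\alpha_{ij}}e_j$ is a flat multivalued section, given by a unit eigenvector of the local monodromy.

\subsection{The regular locus}
Following \cite{MT}, let $\cN_0\subset\cN$ consist of the bundles for which
\begin{equation}\label{regular}
E\cong\cO(m)^{r-p}\oplus\cO(m+1)^p\qquad\text{and}\qquad V\cap F_{n,p+1}=0,
\end{equation}
where $V$ is the fiber of the subbundle $\cO(m+1)^p$ at $z_n$.

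For $0\le j<r$, let $E^j$ be the sheaf of sections of $E$ whose value at $z_n$ lies in $F_{n,j+1}$. Extend this to a decreasing chain indexed by $\ZZ$ by setting $E^{j+r}=E^j(-z_n)$. Since $\deg E^j=d-j$, the chain has one member of degree zero,
\[
\tilde E=E^d=E^p(-mz_n).
\]
The subsequent members define a flag in $\tilde E_{z_n}$, and we keep the flags at the other points. This Hecke modification only renumbers the chain. It is therefore reversible, works in holomorphic families, and preserves the sheaf $\ParEnd$ of flag-preserving endomorphisms.

\begin{lemma}\label{hecke}
A stable bundle $E_*$ lies in $\cN_0$ if and only if $\tilde E$ is trivial.
\end{lemma}
\begin{proof}
If $\tilde E$ is trivial, then $\cO^r\subset E(-m)\subset\cO(1)^r$, so each line summand of $E(-m)$ has degree $0$ or $1$. In both directions we may thus assume the first condition in \eqref{regular}. The sections of $\tilde E(-1)$ are then the sections of $\cO(-1)^{r-p}\oplus\cO^p$ with value in $F_{n,p+1}$ at $z_n$. Hence $H^0(\tilde E(-1))\cong V\cap F_{n,p+1}$. As $\tilde E$ has degree zero, it is trivial exactly when this space vanishes.
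\end{proof}

\subsection{The Fuchsian system}
A local frame of $\tilde E$ adapted to its flag at $z_n$ is
\[
\zeta_n^me_{p+1},\dots,\zeta_n^me_r,\ \zeta_n^{m+1}e_1,\dots,\zeta_n^{m+1}e_p.
\]
Accordingly, put $\lambda_{ij}=\alpha_{ij}$ for $i<n$, and
\[
(\lambda_{n1},\dots,\lambda_{nr})=(\alpha_{n,p+1}+m,\dots,\alpha_{nr}+m,\ \alpha_{n1}+m+1,\dots,\alpha_{np}+m+1).
\]
All marked points are now on the same footing:
\begin{equation}\label{gaps}
\lambda_{i1}<\dots<\lambda_{ir}<\lambda_{i1}+1,\qquad \sum_{i,j}\lambda_{ij}=0.
\end{equation}
Let $\kappa\in(0,1]$ be the smallest gap in these $n$ chains of inequalities, and let $\Lambda_i=\diag(\lambda_{i1},\dots,\lambda_{ir})$. From now on, flags are those of $\tilde E$.

For a point of $\cN_0$, choose any global frame of $\tilde E$. The flat metric becomes a positive Hermitian matrix function $h$ on $X_0$, and
\begin{equation}\label{h}
h=G_i^*\,|\zeta_i|^{2\Lambda_i}\,G_i\qquad\text{near }z_i,
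\end{equation}
where $G_i(\zeta_i)$ is holomorphic and invertible at $0$. The matrix $G_i(0)$ takes the flag at $z_i$ to the standard descending flag, whose stabilizer is the lower triangular group. Flatness says that
\[
A=h^{-1}h_z
\]
is holomorphic on $X_0$. By \eqref{h}, the form $A\,dz$ has at most a simple pole at each $z_i$, with residue $A_i=G_i(0)^{-1}\Lambda_iG_i(0)$.

\section{The geometry of the regular locus}\label{moduli}

\subsection{Tangent vectors and the K\"ahler form}\label{tangent}
A \emph{parabolic Higgs field} is a matrix form $\Phi\,dz$, holomorphic on $X_0$, with at most simple poles at the $z_i$, whose residues are nilpotent and preserve the flags. Write $d^2z=\frac{\ii}{2}dz\wedge d\bar z$ and
\[
M^\dagger=h^{-1}M^*h,\qquad (\Phi,\nu)=2\iint_{X_0}\tr(\Phi\nu)\,d^2z .
\]
We need two facts from deformation theory.
\begin{itemize}
\item[(B)] A holomorphic family of stable parabolic bundles has a holomorphic classifying map to $\cN$. Its differential is the Kodaira--Spencer map to $T\cN=H^1(\ParEnd)$. This space is Serre dual to the space of parabolic Higgs fields. Each class has a unique \emph{harmonic representative} $\nu\,d\bar z$, characterized by two properties: $\nu^\dagger dz$ is a parabolic Higgs field, and the pairings $(\Phi,\nu)$ with all parabolic Higgs fields equal those of a Dolbeault representative \cite{MS80}, \cite[\S3.1]{TZ08}.
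\item[(C)] Suppose that holomorphic bundles on a compact complex manifold have transition functions depending smoothly on a parameter, and that $\dim H^0$ is constant. Then $H^0$ locally has a basis depending smoothly on the parameter \cite[Chapter 7]{Kod86}.
\end{itemize}
In terms of harmonic representatives, the Narasimhan--Atiyah--Bott metric, its K\"ahler form, and the $(1,0)$-form $\vartheta$ are defined by
\begin{equation}\label{forms}
\langle\mu,\nu\rangle=(\nu^\dagger,\mu),\qquad
\Omega(\mu,\bar\nu)=\frac{\ii}{2}\langle\mu,\nu\rangle,\qquad
\vartheta(\nu)=(A,\nu).
\end{equation}
They do not depend on the global frame of $\tilde E$. Convergence of the integrals is contained in Lemmas \ref{residue} and \ref{harmonic}. In \cite{MT} the same integrals are written in a flat unitary frame on the universal cover, where $A\,dz$ becomes the automorphic form denoted there by $\mathscr{A}$.

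\subsection{Families and tautological forms}

\begin{definition}
A \emph{family} over a polydisc $T$ is a smooth function $h(z,t)$ on $X_0\times T$ such that each $h(\cdot,t)$ represents a point of $\cN_0$ as above, the matrices $G_i(\zeta_i,t)$ in \eqref{h} are smooth, and the flags depend holomorphically on $t$.
\end{definition}

\begin{lemma}\label{families}
Every point of $\cN_0$ has a coordinate neighborhood $T$ with a family in which $h(\cdot,t)$ represents $t$.
\end{lemma}
\begin{proof}
By (A), choose the holonomy representations smoothly in $t$. The local monodromies have fixed simple eigenvalues, so their unit eigenvectors can also be chosen smoothly. This gives transition functions for $\tilde E$ that are smooth in $t$. By Lemma \ref{hecke} and (C), there is a global frame that is smooth in $t$. In this frame $h$ and the $G_i$ are smooth.

It remains to make the flags holomorphic. Let $\cM$ be the open set of $n$-tuples of flags on $\tilde E=\cO^r$ for which $E_*$ is stable. The fibers of the holomorphic map $\cM\to\cN_0$ are free orbits of $\mathrm{PGL}(r,\CC)$. Up to sign, its differential is the coboundary map of
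\[
0\to\ParEnd\to\cO^{r^2}\to\textstyle\bigoplus_i\mathfrak{gl}_r/\mathfrak b_i\to0,
\]
where $\mathfrak b_i$ is the stabilizer of the $i$th flag. This is onto because $H^1(\cO)=0$. Thus $\cM\to\cN_0$ is a holomorphic principal bundle. Our flags form a smooth local section of it, and a change of frame depending smoothly on $t$ turns this section into a holomorphic one.
\end{proof}

Given a family, shrink $T$ and choose holomorphic invertible matrices $g_i(t)$ taking the standard flag to the flag at $z_i$. Then $G_i(0,t)g_i(t)$ is lower triangular. Put
\[
H_{ij}(t)=\bigl|\bigl(G_i(0,t)g_i(t)\bigr)_{jj}\bigr|^2,\qquad H_i=\diag(H_{i1},\dots,H_{ir}).
\]
The \emph{tautological line} $\ell_{ij}$ is the $j$th successive quotient of the flag at $z_i$. Its metric comes from the corresponding eigenline of the unitary monodromy, so the $j$th column of $G_i(0,t)^{-1}$ has length one. The $j$th column of $g_i$ is therefore a holomorphic section of $\ell_{ij}$ with squared norm $H_{ij}$. We set
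\begin{equation}\label{OT}
\Omega_{ij}=c_1(\ell_{ij}^\vee)=\frac{\ii}{2\pi}\,\partial\bar\partial\log H_{ij},\qquad
\OT=2\pi^2\sum_{i,j}\lambda_{ij}\Omega_{ij}.
\end{equation}
Rescaling $h$ by a function of $t$ adds the same form to every $\Omega_{ij}$. By \eqref{gaps} this leaves $\OT$ unchanged, so $\OT$ is defined on all of $\cN_0$. The Hecke modification permutes the quotient lines at $z_n$ cyclically. Under this relabeling, the numbers $2\pi^2\lambda_{ij}$ are the coefficients $\beta_{ij}$ of \cite[Theorem 2]{MT}.

\subsection{Asymptotics at a marked point}
In derivatives, $t$ and $u$ will stand for any of the coordinates on $T$. Put
\[
B=h^{-1}h_t,\qquad \nu_t=-B_{\bar z},\qquad \xi_i=(\partial_tg_i)\,g_i^{-1}.
\]
The matrices $\xi_i$ are holomorphic on $T$ and independent of $z$.

Fix a marked point, drop the index $i$, and write $\zeta=e^w$ with $w=x+\ii\,y$. The letter $R$ will denote any matrix function which, together with each of its derivatives in $x$, $y$ and the parameters, is $O(e^{\kappa x})$ as $x\to-\infty$. The bounds are to be uniform in $y$ and locally uniform on $T$.

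Suppose that $K(\zeta,t)$ is smooth and holomorphic in $\zeta$, and that $K(0,t)$ is lower triangular with diagonal part $D(t)$. Then
\begin{equation}\label{triangular}
\zeta^{\Lambda}K\zeta^{-\Lambda}=D+R.
\end{equation}
Indeed, the $(j,k)$ entry of the difference is $\zeta^{\lambda_j-\lambda_k}(K-D)_{jk}$. For $j>k$ the exponent is at least $\kappa$. For $j\le k$ the second factor is divisible by $\zeta$, and $1+\lambda_j-\lambda_k\ge\kappa$.

\begin{lemma}\label{local}
Let $P=g(t)\zeta^{-\Lambda}$. Then
\begin{equation}\label{model}
P^*hP=H+R.
\end{equation}
Moreover, every smooth positive Hermitian $h(z,t)$ satisfying \eqref{model}, flat or not, satisfies
\begin{align}
h^{-1}h_w&=P(\Lambda+R)P^{-1}, & h^{-1}h_{\bar w}&=P(\Lambda+R)P^{-1},\label{as-A}\\
B&=P(H^{-1}H_t+R)P^{-1}-\xi, & B_{\bar w}&=PRP^{-1}.\label{as-B}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{h}, $P^*hP=Q^*Q$ with $Q=\zeta^\Lambda Gg\,\zeta^{-\Lambda}$, so \eqref{model} follows from \eqref{triangular}. The matrix $P$ is holomorphic in $(w,t)$, with $P_w=-P\Lambda$ and $P_t=\xi P$. Differentiating \eqref{model} gives
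\[
P^*h_wP=H\Lambda+R,\qquad P^*h_{\bar w}P=H\Lambda+R,\qquad P^*(h_t+h\xi)P=H_t+R.
\]
Multiply on the left by $(P^*hP)^{-1}=H^{-1}+R$ to obtain the first three formulas. The fourth is the $\bar w$-derivative of the third.
\end{proof}

\subsection{The residue formula}

\begin{lemma}\label{residue}
Fix a member of a family. Let $\Phi\,dz$ be holomorphic on $X_0$, with at most simple poles at the $z_i$, and suppose that its residues $\Phi_i$ preserve the flags. Let $D_i$ be the diagonal part of the lower triangular matrix $g_i^{-1}\Phi_ig_i$. Then $(\Phi,\nu_t)$ converges absolutely, and
\begin{equation}\label{res}
(\Phi,\nu_t)=2\pi\sum_{i=1}^n\tr\bigl(D_i\,\partial_t\log H_i-\Phi_i\xi_i\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Near $z_i$, formula \eqref{triangular} gives $\Phi\,dz=P(D_i+R)P^{-1}dw$. By \eqref{as-B}, the integrand of $(\Phi,\nu_t)$ is $O(e^{\kappa x})\,dx\,dy$, and
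\[
\tr(\Phi B)\,dz=\Bigl(\tr\bigl(D_i\,\partial_t\log H_i-\Phi_i\xi_i\bigr)+O(e^{\kappa x})\Bigr)dw.
\]
Let $X_\delta$ be the complement of the discs $|\zeta_i|<\delta$. By Stokes' theorem,
\[
-2\iint_{X_\delta}\tr(\Phi B_{\bar z})\,d^2z=\ii\int_{\partial X_\delta}\tr(\Phi B)\,dz.
\]
The integral of $dw$ over each boundary circle is $-2\pi\ii$. Now let $\delta\to0$.
\end{proof}

\begin{lemma}\label{harmonic}
The form $\nu_t\,d\bar z$ is the harmonic representative of $\partial_t$, and $\nu_t^\dagger=-A_{\bar t}$.
\end{lemma}
\begin{proof}
The matrices
\[
hB_{\bar z}=h_{t\bar z}-h_{\bar z}h^{-1}h_t\qquad\text{and}\qquad hA_{\bar t}=h_{z\bar t}-h_{\bar t}h^{-1}h_z
\]
are Hermitian conjugates, so $\nu_t^\dagger=-A_{\bar t}$. The matrix $g_i^{-1}A_ig_i$ is lower triangular with constant diagonal $\Lambda_i$. Since $g_i$ is holomorphic, $g_i^{-1}(\partial_{\bar t}A_i)g_i$ is strictly lower triangular. Hence $A_{\bar t}\,dz$ is a parabolic Higgs field.

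Choose a smooth matrix function $\Xi$ on $\CC\PP^1$ equal to $\xi_i$ near $z_i$. To first order in $\varepsilon$, the smooth automorphism $e^{\varepsilon\Xi}$ takes the flags at $t$ to the flags at $t+\varepsilon$, and pulls $\bar\partial$ back to $\bar\partial+\varepsilon\,\bar\partial\Xi$. So $\bar\partial\Xi$ is a Dolbeault representative of $\partial_t$. For a parabolic Higgs field, Stokes' theorem gives $(\Phi,\Xi_{\bar z})=-2\pi\sum_i\tr(\Phi_i\xi_i)$. This equals $(\Phi,\nu_t)$ by \eqref{res} with $D_i=0$.
\end{proof}

\section{The WZNW action}\label{action}

\subsection{The Lagrangian and its variation}
Let $h$ be a smooth positive Hermitian matrix function. Write $h=b^*b$, with $b$ upper triangular with positive diagonal, and put
\[
\theta=h^{-1}dh,\qquad \eta=db\,b^{-1},\qquad \omega=\tr(\eta\wedge\eta^*).
\]
Then $\theta=b^{-1}(\eta+\eta^*)b$. The WZNW Lagrangian, in the form used in \cite{MT}, is the real $2$-form
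\[
L(h)=\tr\bigl(h^{-1}h_z\,h^{-1}h_{\bar z}\bigr)\,d^2z-\frac{\ii}{2}\,\omega .
\]
It does not depend on the holomorphic coordinate $z$.

\begin{lemma}\label{variation}
Let $h(z,t)$ be smooth and positive Hermitian on $X_\delta\times T$, not necessarily flat. Suppose that for each $t$ it is constant along each boundary circle. Then, with $A=h^{-1}h_z$ and $B=h^{-1}h_t$,
\[
\partial_t\iint_{X_\delta}L(h)=2\iint_{X_\delta}\tr(AB_{\bar z})\,d^2z .
\]
\end{lemma}
\begin{proof}
Put $A'=h^{-1}h_{\bar z}$. From $A_t=B_z+[A,B]$ and $A'_t=B_{\bar z}+[A',B]$ we get
\begin{equation}\label{kinetic}
\partial_t\tr(AA')=\tr(A'B_z+AB_{\bar z}).
\end{equation}
Regard $\theta$, $\eta$ and $\omega$ as forms on $X_\delta\times T$. We have $d\eta=\eta\wedge\eta$ and $d\eta^*=-\eta^*\wedge\eta^*$, and triangularity gives $\tr\eta^3=\tr(\eta^*)^3=0$. Hence
\[
d\omega=\tr\bigl(\eta^2\wedge\eta^*+\eta\wedge(\eta^*)^2\bigr)=\tfrac13\tr\theta^3.
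\]
Now apply Cartan's formula, and then integrate by parts using $d\theta=-\theta\wedge\theta$. Neither step has a boundary term, because $\eta$ and $\theta$ vanish along the boundary circles. We obtain
\begin{align*}
\partial_t\iint_{X_\delta}\omega&=\iint_{X_\delta}\tr(B\,\theta\wedge\theta)=\iint_{X_\delta}\tr(dB\wedge\theta)\\
&=\iint_{X_\delta}\tr(A'B_z-AB_{\bar z})\,dz\wedge d\bar z.
\end{align*}
Multiply by $-\ii/2$ and add the integral of \eqref{kinetic}.
\end{proof}

In particular, the Euler--Lagrange equation of $L$ is the flatness condition $A_{\bar z}=0$.

\subsection{Regularization}

\begin{lemma}\label{density}
If $h$ satisfies \eqref{model} near $z_i$, then $L(h)=\bigl(\tr\Lambda_i^2+O(e^{\kappa x})\bigr)\,dx\wedge dy$.
\end{lemma}
\begin{proof}
The first term of $L(h)$ has this form by \eqref{as-A}. For a real tangent vector $v$, the matrix $\eta(v)$ is triangular with real diagonal. So, in the Hilbert--Schmidt norm,
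\[
\|\eta(v)\|^2\le\|\eta(v)+\eta(v)^*\|^2=\tr\bigl(\theta(v)^2\bigr).
\]
By \eqref{as-A}, $\theta(\partial_x)=P(2\Lambda_i+R)P^{-1}$ and $\theta(\partial_y)=PRP^{-1}$. Therefore
\[
|\omega(\partial_x,\partial_y)|\le2\,\|\eta(\partial_x)\|\,\|\eta(\partial_y)\|=O(e^{\kappa x}).\qedhere
\]
\end{proof}

Define the regularized action by
\begin{equation}\label{S}
S[h]=\lim_{\delta\to0}S_\delta[h],\qquad
S_\delta[h]=\iint_{X_\delta}L(h)+2\pi\log\delta\sum_{i=1}^n\tr\Lambda_i^2.
\end{equation}
By Lemma \ref{density} the limit exists, locally uniformly in any family.

\begin{remark}\label{compare}
The normalized metric of \cite[\S4.3]{MT} has the form \eqref{h}, with the entries of $\Lambda_n$ listed in another order. It is thus our $h$ in a particular frame of $\tilde E$. The action used there also contains fixed multiples of the mean values of
\[
\tr\bigl(\Lambda_i|\zeta_i|^{-2\Lambda_i}M_i^*hM_i\bigr),\qquad M_i=G_i(0)^{-1},
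\]
over the circles $|\zeta_i|=\delta$. Apply \eqref{model} to the single metric $h$, with $g_i=M_i$ and hence $H_i=I$. It shows that these mean values tend to $\tr\Lambda_i$. So the two actions differ by a constant depending only on the weights.
\end{remark}

\section{Main results}\label{main}

\subsection{The first variation}

\begin{theorem}\label{first}
The number $S[h]$ depends only on the point of $\cN_0$ represented by $h$. The resulting function $\cS:\cN_0\to\RR$ is smooth, and
\[
\partial\cS=-\vartheta.
\]
\end{theorem}
\begin{proof}
Take any family. Near $z_i$ consider the model metric
\[
h^0=(P^*)^{-1}H_iP^{-1}=(g_i^*)^{-1}H_i\,|\zeta_i|^{2\Lambda_i}g_i^{-1},
\]
which is constant on circles centered at $z_i$. Fix a smooth function $\chi:\RR\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define $h^\delta$ on $X_\delta$ by
\[
h^\delta=h^0+\chi(x-\log\delta)\,(h-h^0)
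\]
on the $n$ annuli $\log\delta\le x\le1+\log\delta$, and by $h^\delta=h$ elsewhere. It is positive Hermitian and constant along each boundary circle. Denote its matrices $A,B$ by $A^\delta,B^\delta$. Lemma \ref{variation} gives
\begin{equation}\label{exact}
\partial_tS_\delta[h^\delta]=2\iint_{X_\delta}\tr(A^\delta B^\delta_{\bar z})\,d^2z.
\end{equation}

The metric $h^\delta$ satisfies \eqref{model} with bounds independent of $\delta$, since the remainder has only been multiplied by $\chi(x-\log\delta)$. By Lemmas \ref{local} and \ref{density}, each of the forms
\[
L(h^\delta)-L(h),\qquad \tr(A^\delta B^\delta_{\bar z})\,d^2z,\qquad \tr(AB_{\bar z})\,d^2z
\]
is $O(\delta^\kappa)\,dx\,dy$ on the annuli. Each annulus has area $2\pi$ in these coordinates. Hence $S_\delta[h^\delta]\to S[h]$, and the right side of \eqref{exact} tends to $-(A,\nu_t)$, both locally uniformly on $T$. The functions $S_\delta[h^\delta]$ are real, so their $\bar t$-derivatives converge too. Thus $S[h]$ is $C^1$ on $T$, and
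\begin{equation}\label{dS}
\partial_tS[h]=-(A,\nu_t).
\end{equation}

Apply this first to the family $(e^{tC})^*h\,e^{tC}$, where $h$ is a single metric and $C$ a constant matrix. Here $B=C$ and $\nu_t=0$, so the action is constant. Every invertible matrix is an exponential. Therefore $S[h]$ depends neither on the frame nor on the scale of the metric.

Next apply \eqref{dS} to the families of Lemma \ref{families}. By Lemma \ref{harmonic} it reads $\partial\cS=-\vartheta$. Finally, Lemma \ref{residue} with $\Phi=A$ gives
\begin{equation}\label{theta}
\vartheta(\partial_t)=2\pi\sum_{i,j}\lambda_{ij}\,\partial_t\log H_{ij}-2\pi\sum_i\tr(A_i\xi_i).
\end{equation}
This is smooth on $T$, and hence so is $\cS$.
\end{proof}

\subsection{The second variation}

\begin{theorem}\label{second}
In holomorphic coordinates on $\cN_0$,
\begin{equation}\label{components}
\partial_{\bar u}\bigl(\vartheta(\partial_t)\bigr)=2\ii\,(\Omega-\OT)(\partial_t,\partial_{\bar u}).
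\end{equation}
Equivalently, $\bar\partial\vartheta=-2\ii\,(\Omega-\OT)$.
\end{theorem}
\begin{proof}
Apply $\partial_{\bar u}$ to \eqref{theta}. By \eqref{OT}, the first term gives $-2\ii\,\OT(\partial_t,\partial_{\bar u})$. Since $\xi_i$ is holomorphic, the second gives
\[
-2\pi\sum_i\tr\bigl((\partial_{\bar u}A_i)\,\xi_i\bigr)=(A_{\bar u},\nu_t)=-\langle\nu_t,\nu_u\rangle=2\ii\,\Omega(\partial_t,\partial_{\bar u}).
\]
The first equality is \eqref{res} for the parabolic Higgs field $A_{\bar u}\,dz$. The other two follow from Lemma \ref{harmonic} and \eqref{forms}.
\end{proof}

\subsection{Consequences}
Since $\partial\bar\partial\cS=-\bar\partial\partial\cS=\bar\partial\vartheta$, the two theorems give the following.

\begin{corollary}\label{potential}
On the regular locus,
\[
\frac{\ii}{2}\,\partial\bar\partial\cS=\Omega-\OT.
\]
Hence $[\Omega]=[\OT]$ in $H^2(\cN_0,\RR)$. For weights with $\cN_0=\cN$, both identities hold on the whole moduli space.
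\end{corollary}

\begin{remark}\label{signs}
Two signs differ from those in the arXiv text of \cite{MT}.

First, the proof of Theorem 2 there ends with the identity \eqref{components} and denotes its left side by $\bar\partial\vartheta(\partial_t,\partial_{\bar u})$. We use the rule $\bar\partial(f\,dt)=\bar\partial f\wedge dt$, which gives the opposite sign. This is why the potential is $\cS$ here and $-\cS$ there.

Second, $\Omega_{ij}$ is defined there as the Chern form of $\ell_{ij}$, whereas \eqref{OT} uses $\ell_{ij}^\vee$. To see that the dual is necessary, take $r=2$, $n=4$, $E=\cO(-1)\otimes\CC^2$, and
\[
\alpha_{i1}=\tfrac14-\epsilon_i,\qquad\alpha_{i2}=\tfrac14+\epsilon_i,\qquad 0<\epsilon_1<\epsilon_2=\epsilon_3=\epsilon_4<\tfrac14.
\]
Fix three distinct lines $F_{22},F_{32},F_{42}$ in $\CC^2$, and let $F_{12}$ range over $\CC\PP^1$. A line subbundle of degree $-1$ is a constant line in $\CC^2$, so its parabolic degree is at most $\epsilon_1-\epsilon_2<0$. Any other line subbundle has parabolic degree at most $-1+\sum\epsilon_i<0$. We thus get a nonconstant holomorphic map $\CC\PP^1\to\cN_0$. Along it $\ell_{12}=\cO(-1)$ and $\ell_{11}=\cO(1)$, while the other lines are trivial. Therefore
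\[
2\pi^2\sum_{i,j}\lambda_{ij}\deg\ell_{ij}=-4\pi^2\epsilon_1<0.
\]
The integral of $\Omega$ over this curve is positive, so $[\Omega]=[\OT]$ would fail with $\ell_{ij}$ in place of $\ell_{ij}^\vee$.
\end{remark}

\begin{remark}
In a family as in Lemma \ref{families}, put $\mathscr K=\cS+2\pi\sum\lambda_{ij}\log H_{ij}$. Theorem \ref{first}, formula \eqref{theta} and Corollary \ref{potential} give
\[
\partial\mathscr K=2\pi\sum_{i=1}^n\tr\bigl(A_i\,dg_i\,g_i^{-1}\bigr),\qquad \frac{\ii}{2}\,\partial\bar\partial\mathscr K=\Omega.
\]
So a local K\"ahler potential for $\Omega$ generates the residues of the Fuchsian system with unitary monodromy. They play the part of the accessory parameters in \cite{ZT87}.
\end{remark}

\end{document}
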